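\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\core}{\mathrm{c}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\Lac}{L^{2}_{\dagger}}
\newcommand{\Ldyn}{L^{2,\mathrm{dyn}}_{\dagger}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

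\title{A short proof of general solidity for type $\mathrm{III}$ von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes, Jekel, Kunnawalkam Elayavalli and Nelson proved that a $\sigma$-finite von Neumann algebra whose continuous core has amenable Pinsker algebras is ultrastrongly solid, even when normalizers are replaced by weak normalizers or dynamical anticoarse spaces and iterated transfinitely. We give a short proof. It uses one coarse subalgebra of the core and one absorption lemma, and needs neither intertwining theory nor a notion of entropy for type $\mathrm{III}$ inclusions.
\end{abstract}

\maketitle

\section*{Introduction}

Solidity theorems limit how much of a von Neumann algebra can be reached from a diffuse amenable subalgebra. In a free group factor, the relative commutant of such a subalgebra is amenable by Ozawa \cite{Oz}, and so is the algebra generated by its normalizer, by Ozawa--Popa \cite{OP}. Much more follows from the solution of the Peterson--Thom conjecture \cite{Ha22,BeC,BoC}, which shows that subalgebras of free group factors with vanishing $1$-bounded entropy are amenable. As explained in \cite{HJK}, one can then weaken the normalizer, compute it in an ultrapower, and iterate.

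In type $\mathrm{III}$, strong solidity of the free Araki--Woods factors is due to Boutonnet--Houdayer--Vaes \cite{BHV}. The entropy method was brought to this setting by Hayes, Jekel, Kunnawalkam Elayavalli and Nelson \cite{HJKN}. They assume that the Pinsker algebras of the continuous core are amenable (see Definition~\ref{defn:Pinsker}). This holds when the core is $L(\mathbb{F}_\infty)\ovt B(\ell^2)$, for instance for the free Araki--Woods factor of the regular representation of $\bR$. The purpose of this article is to give a short proof of their two main theorems.

Throughout, $\omega$ is a cofinal ultrafilter on a directed set and $M^\omega$ is the Ocneanu ultrapower. One calls $M$ \textbf{ultrastrongly solid} if, for all such $\omega$ and all diffuse amenable $Q\leq M^\omega$ with expectation, the subalgebras of $\cN_{M^\omega}(Q)''\cap M$ that are with expectation in $M$ are amenable.

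\begin{introthm}[\cite{HJKN}]\label{thm:A}
If $M$ is $\sigma$-finite and every Pinsker algebra in its continuous core is amenable, then $M$ is ultrastrongly solid.
\end{introthm}

The second theorem involves the dynamical anticoarse space $\Ldyn$, recalled in Section~\ref{sec:coarse}, together with the one-sided quasi-normalizer and the wq-normalizer:
\begin{align*}
q^1\cN_M(Q)&=\Big\{x\in M: xQ\subseteq \textstyle\sum_{j=1}^k Qx_j \text{ for some } x_1,\dots,x_k\in M\Big\},\\
\cN^{wq}_M(Q)&=\big\{u\in\mathcal{U}(M): uQu^*\cap Q \text{ has a diffuse subalgebra with expectation in } M\big\}.
\end{align*}

\begin{introthm}[\cite{HJKN}]\label{thm:B}
Let $M$ be as in Theorem~\ref{thm:A}, let $\psi$ be any faithful normal state on $M^\omega$, and let $Q\leq M^\omega$ be diffuse, amenable and $\sigma^\psi$-invariant. For $\sigma^\psi$-invariant $R\leq M^\omega$, put
\[
\cW(R)=\big(\Ldyn(R\leq M^\omega,\psi)\cap M^\omega\big)\cup q^1\cN_{M^\omega}(R)\cup\cN^{wq}_{M^\omega}(R).
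\]
\begin{enumerate}[(i)]
\item If $X\subseteq\cW(Q)$, then every $N\leq W^*(X,Q)\cap M$ with expectation in $M$ is amenable. When $Q\leq M$, moreover:
\begin{itemize}
\item $W^*(X,Q)\cap M$ is amenable for $X=\cN_{M^\omega}(Q)$, $q^1\cN_{M^\omega}(Q)$ or $\cN^{wq}_{M^\omega}(Q)$;
\item $W^*(X,Q)$ is amenable for $X=\cN_{M}(Q)$, $q^1\cN_{M}(Q)$ or $\cN^{wq}_{M}(Q)$.
\end{itemize}
\item Let $(Q_\alpha)$ be indexed by the ordinals, with $Q_0=Q$, with $Q_{\alpha+1}=W^*(X_{\alpha+1},Q_\alpha)$ for some $\sigma^\psi$-invariant set $X_{\alpha+1}\subseteq\cW(Q)\cup\cW(Q_\alpha)$, and with $Q_\alpha=\bigvee_{\beta<\alpha}Q_\beta$ at limit ordinals. Then, for each $\alpha$, every $N\leq Q_\alpha\cap M$ with expectation in $M$ is amenable.
\end{enumerate}
\end{introthm}

The obstacle in both theorems is that a unitary normalizing $Q$ need not normalize the core of $Q$, and that $Q$ and $N$ are invariant for unrelated states. The proof in \cite{HJKN}, which is the only earlier one we know of, deals with this in three stages. It develops anticoarse spaces for weights and relates them to entropy through the semifinite theorem \cite[Theorem 4.16]{Ha18}. It then shows that they contain the one-sided quasi-normalizer, using Popa's intertwining theory and dimensions of modules over tensor products \cite[Lemma 3.14, Theorem 3.15]{HJKN}. Finally, it builds a state-independent theory of entropy free inclusions and carries this property along the transfinite induction.

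Our proof bypasses these three stages. We show that the Pinsker algebra $\Pi$ containing $L_\psi(\bR)$ in the core of $M^\omega$ is coarse, and deduce that
\[
Dx\subseteq x_1\Pi+\dots+x_k\Pi\quad\Longrightarrow\quad x\in\Pi
\]
whenever $D\leq\Pi\cap M^\omega$ is diffuse and with expectation (Lemma~\ref{lem:absorb}). The point is to cut by a finite trace projection of $\Pi$ that commutes with a weakly null sequence of unitaries of $D$. The open mapping theorem bounds the coefficients, and a single inner product finishes the argument. Since $x$ may be any element of the core, the lemma applies to quasi-normalizers, to wq-normalizers, and also to the unitaries implementing the modular group of a second state. This last case handles the change of state. Every $Q_\alpha$ stays inside the one algebra $\Pi$, so nothing has to be checked at limit ordinals.

Several ideas are borrowed. The gluing of Pinsker algebras along finite corners and their descent through the dual action come from \cite[Proposition 2.6, Theorem 2.12]{HJKN}, and the entropy comparison in Section~\ref{sec:ultra} follows \cite[Proposition 4.1]{HJKN}. Controlling normalizers by mixing is Popa's method \cite[Section 3]{Po06}. For coarse bimodules over finite algebras it appears in \cite[Proposition 3.2]{Ha18} and \cite[Section 2.1]{HJK}, and \cite[Lemma 2.12]{KY} relates coarseness to mixing without a trace. Passing to a state with diffuse centralizer and cutting by projections in its copy of $L(\bR)$ is a device used by Houdayer--Ueda \cite[Section 2]{HU}, and by Vaes in his appendix to \cite{HJKN}. That appendix gives a direct proof of the Peterson--Thom property, but not of the theorems above. The results that we quote are listed in Section~\ref{sec:prelim}. They all predate \cite{HJKN} and are used there as well.

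\section{Preliminaries}\label{sec:prelim}

We write $N\leq M$ for a unital inclusion of von Neumann algebras, and call it \emph{with expectation} if there is a faithful normal conditional expectation $M\to N$. All states and traces are faithful and normal. By Takesaki's theorem \cite[Theorem IX.4.2]{Ta}, $N$ is $\sigma^\varphi$-invariant for a state $\varphi$ exactly when there is a $\varphi$-preserving expectation onto $N$.

\subsection{Core principles}\label{sec:core}

Let $M$ be $\sigma$-finite. Its continuous core $\core(M)\supseteq M$ is $\sigma$-finite and has a canonical semifinite trace $\tau$. The dual action $\theta$ of $\bR$ scales $\tau$ and has fixed point algebra $M$. Each state $\varphi$ on $M$ gives unitaries $\lambda_\varphi(t)=D_\varphi^{it}\in\core(M)$ that implement $\sigma^\varphi$ and identify $\core(M)$ with $M\rtimes_{\sigma^\varphi}\bR$. They generate a diffuse abelian algebra $L_\varphi(\bR)$ on which $\tau$ is semifinite, and for two states we have $\lambda_\rho(t)=(D\rho:D\varphi)_t\lambda_\varphi(t)$. If $N\leq M$ is $\sigma^\varphi$-invariant, then
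\[
\core_\varphi(N):=N\vee L_\varphi(\bR)
\]
is a copy of the core of $N$, and it is amenable if and only if $N$ is. See \cite[Chapters X and XII]{Ta} for background. We need four further facts.

\begin{enumerate}
\item[(C1)] If an expectation $M\to N$ preserves the states $\varphi$ and $\rho$, then $(D\rho:D\varphi)_t\in N$ \cite[Corollary IX.4.22]{Ta}. Hence $L_\rho(\bR)\subseteq\core_\varphi(N)$.
\item[(C2)] If $L_\varphi(\bR)\leq B\leq\core(M)$ and $B$ is $\theta$-invariant, then $B\cap M$ is $\sigma^\varphi$-invariant and $B=\core_\varphi(B\cap M)$. This is Landstad's characterization of crossed products \cite[Proposition X.2.6]{Ta}.
\item[(C3)] A diffuse $\sigma$-finite von Neumann algebra has a state with diffuse centralizer (\cite[Lemma 2.1]{HU}, based on \cite[Theorem 11.1]{HS}).
\item[(C4)] The inclusion $M\leq M^\omega$ is with expectation, and composing a state $\varphi$ on $M$ with the canonical expectation gives the ultrapower state $\varphi^\omega$. Thus $\core(M)\leq\core(M^\omega)$, with $\lambda_\varphi=\lambda_{\varphi^\omega}$. For every nonzero finite trace projection $e\in\core(M)$, the diagonal embedding into the tracial ultrapower factors through trace preserving inclusions
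\[
e\,\core(M)\,e\leq e\,\core(M^\omega)\,e\leq(e\,\core(M)\,e)^\omega .
\]
These are corners of the inclusions $\core(M)\leq\core(M^\omega)\leq\core(M)^\omega$ of \cite[Theorem 2.10]{MT}; see also \cite[Theorem 4.1]{AH}. We use this theorem for directed index sets, as \cite[Section 4]{HJKN} does.
\end{enumerate}

\subsection{Staying the coarse}\label{sec:coarse}

A $B$-bimodule is \emph{coarse} if it embeds into a multiple of $L^2(B)\otimes L^2(B)$, or equivalently if the two actions extend to a normal representation of $B\ovt B^{\op}$. Coarseness is preserved by closed linear spans of subbimodules and by restriction to subalgebras. If $(u_n)$ and $(y_n)$ are bounded sequences in $B$ and $u_n\to0$ weakly, then all vectors $\xi,\eta$ in a coarse bimodule satisfy
\begin{equation}\label{eqn:mixing}
\ip{u_n\xi,\eta y_n}\to0.
\end{equation}
Indeed, by density it is enough to consider elementary tensors, where this inner product is $\ip{u_n\xi_1,\eta_1}\ip{\xi_2,\eta_2y_n}$.

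Let $B\leq C$, and let $\tau$ be a trace on $C$ that is semifinite on $B$. Following \cite{Po21}, we say that $B$ is \emph{coarse in $C$} if the $B$-bimodule $L^2(C)\ominus L^2(B)$ is coarse. The \emph{anticoarse space} $\Lac(B\leq C)$ is the common kernel of all bounded $B$-bimodular maps $L^2(C)\to L^2(B)\otimes L^2(B)$. If $B\leq\Pi\leq C$ and $\Pi$ is coarse in $C$, then the projection onto $L^2(C)\ominus L^2(\Pi)$ is a $B$-bimodular map into a coarse $B$-bimodule, so
\begin{equation}\label{eqn:anticoarse}
\Lac(B\leq C)\subseteq L^2(\Pi).
\end{equation}

For a state $\varphi$ on $M$, the standard bimodule $L^2(\core(M),\tau)$ is also the GNS space $L^2(\bR)\otimes L^2(M,\varphi)$ of the dual weight. Here $f\otimes x$ corresponds to $\lambda_\varphi(f)xD_\varphi^{1/2}$, for $f\in C_c(\bR)$ and $x\in M$. The same formula applies to any $\sigma^\varphi$-invariant $N\leq M$, so
\begin{equation}\label{eqn:L2core}
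L^2(\core_\varphi(N))=L^2(\bR)\otimes L^2(N,\varphi).
\end{equation}
The \emph{dynamical anticoarse space} of \cite{HJKN} is
\[
\Ldyn(N\leq M,\varphi)=\big\{\xi\in L^2(M,\varphi): f\otimes\xi\in\Lac(\core_\varphi(N)\leq\core(M))\text{ for all }f\in L^2(\bR)\big\}.
\]

\subsection{Finite resources}

Let $F$ be a von Neumann algebra with a tracial state. For $N\leq F$, let $h(N:F)$ be the $1$-bounded entropy of $N$ in the presence of $F$ \cite{Ha18}. A \emph{Pinsker algebra} in $F$ is a maximal subalgebra $P$ with $h(P:F)\leq0$ \cite{HJNS}. We use only the following properties. The first two are collected in \cite[Sections 2.2 and 2.3]{HJK}.

\begin{enumerate}
\item[(H1)] If $N_1\leq N_2\leq F_2\leq F_1$, then $h(N_1:F_1)\leq h(N_2:F_2)$. Also $h(N:F)=h(N:F^\omega)$, and $h(N:F)\leq0$ when $N$ is amenable.
\item[(H2)] A diffuse abelian $A\leq F$ lies in a unique Pinsker algebra, called the Pinsker algebra of $A$. It contains every $N$ such that $A\leq N\leq F$ and $h(N:F)\leq0$.
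\item[(H3)] If $P$ is a diffuse Pinsker algebra in $F$ and $p\in P$ is a nonzero projection, then $pPp$ is a Pinsker algebra in $pFp$ \cite[Lemma 3.3 and Proposition 3.4]{HJK}.
\item[(H4)] A diffuse Pinsker algebra in $F$ is coarse in $F$ (\cite[Theorem 3.8]{Ha18}, in the form noted in \cite{HJNS}).
\end{enumerate}
Corners always carry the normalized trace.

\section{Pinsker algebras}

In this section $C$ is a $\sigma$-finite von Neumann algebra with a semifinite trace $\tau$.

\begin{defn}[\cite{HJKN}]\label{defn:Pinsker}
A subalgebra $B\leq C$ is \textbf{entropy free} if $\tau|_B$ is semifinite and $h(qBq:qCq)\leq0$ for all nonzero finite trace projections $q\in B$. A \textbf{Pinsker algebra} in $C$ is a maximal entropy free subalgebra.
\end{defn}

On a core we always use the canonical trace. Remark~\ref{rem:trace} shows that nothing is lost by this.

\begin{prop}\label{prop:Pinsker}
Let $A\leq C$ be diffuse and abelian with $\tau|_A$ semifinite. Then there is a largest entropy free subalgebra $\Pi=\Pi(A\leq C)$ containing $A$. In particular, $\Pi$ is a Pinsker algebra. Moreover:
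\begin{enumerate}[(a)]
\item $q\Pi q$ is a Pinsker algebra in $qCq$ for every nonzero finite trace projection $q\in\Pi$;
\item $\Pi$ is coarse in $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose nonzero finite trace projections $p_n\in A$ increasing to $1$, and let $P_n$ be the Pinsker algebra of $Ap_n$ in $p_nCp_n$. By (H2) and (H3), $p_nP_mp_n=P_n$ for $m\geq n$. The weak closure $\Pi$ of the increasing union $\bigcup_nP_n$ therefore contains $A$ and satisfies $p_n\Pi p_n=P_n$. It is diffuse because each $P_n$ is. If $B\supseteq A$ is entropy free, then $p_nBp_n\subseteq P_n$ for all $n$ by (H2), and so $B\subseteq\Pi$. That $\Pi$ is itself entropy free will follow from (a).

\textbf{(a):} Let $q_n\in\Pi$ be the support of $qp_nq$. These projections increase to $q$, and we discard those that are zero. By the polar decomposition of $qp_n$, the projection $q_n$ is equivalent in $\Pi$ to a subprojection of $p_n$. Thus $q_n\Pi q_n\leq q_nCq_n$ is isomorphic, preserving the trace, to a corner of $P_n\leq p_nCp_n$. By (H3), $q_n\Pi q_n$ is a Pinsker algebra in $q_nCq_n$.

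Take a maximal abelian subalgebra $A_0$ of $q\Pi q$ containing all the $q_n$. It is diffuse, so it has a Pinsker algebra $P$ in $qCq$. Both $q_nPq_n$ and $q_n\Pi q_n$ are Pinsker algebras in $q_nCq_n$ containing $A_0q_n$, so they are equal by (H2). Letting $n\to\infty$ gives $q\Pi q=P$.

\textbf{(b):} Put $\cK=L^2(C)\ominus L^2(\Pi)$, and let $\xi\in p_n\cK p_n=L^2(p_nCp_n)\ominus L^2(P_n)$. For $a,b\in\Pi$,
\[
\ip{a\xi b,\xi}=\ip{(p_nap_n)\,\xi\,(p_nbp_n),\xi}.
\]
By (H4) for $P_n$, the right-hand side defines a normal functional on $\Pi\ovt\Pi^{\op}$. So $\xi$ generates a coarse $\Pi$-bimodule. Such vectors are dense in $\cK$, hence $\cK$ is coarse.
\end{proof}

\begin{remark}\label{rem:trace}
The definition in \cite{HJKN} allows any trace that is semifinite on $B$. For completeness we check that the choice is immaterial for diffuse $B$, which covers every algebra containing an $A$ as above.

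First let $P$ be the Pinsker algebra of a diffuse abelian $A$ in a tracial algebra $F$. By (H1) and (H2), $P$ contains the center of $F$. If $z$ is a minimal central projection, then $Pz$ is the Pinsker algebra of $Az$ in the factor $Fz$, which has only one tracial state. If $Fz$ has diffuse center, then the Pinsker algebra $Pz$ contains every maximal abelian subalgebra of $Fz$ by (H2), so $Pz=Fz$. Thus $P$ does not depend on the trace.

Now let two traces on $C$ be semifinite on $B$. Choose projections $p_n\in B$ increasing to $1$ and finite for both, and a maximal abelian $A\leq B$ containing them. The construction above gives the same $\Pi$ for both traces, and for either trace $B$ is entropy free exactly when $B\subseteq\Pi$.
\end{remark}

\section{Absorbing normalizers and anticoarse spaces}\label{sec:absorb}

Let $M$ be any von Neumann algebra with a state $\psi$, and set
\[
\Pi_\psi=\Pi(L_\psi(\bR)\leq\core(M)),\qquad P_\psi=\Pi_\psi\cap M.
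\]
The dual action scales $\tau$, so it permutes the entropy free subalgebras. It also preserves $L_\psi(\bR)$, and hence preserves $\Pi_\psi$. By (C2), $P_\psi$ is $\sigma^\psi$-invariant and $\Pi_\psi=\core_\psi(P_\psi)$.

The next lemma is the main step. The projection $z$ is included because the algebra $N$ in Theorem~\ref{thm:B} need not be diffuse.

\begin{lem}\label{lem:absorb}
Let $D\leq P_\psi$ be with expectation in $M$, and let $z$ be a nonzero central projection of $D$ with $Dz$ diffuse. If $x,x_1,\dots,x_k\in\core(M)$ satisfy $Dx\subseteq\sum_{j}x_j\Pi_\psi$, then $zx\in\Pi_\psi$.
\end{lem}

\begin{proof}
By (C3) applied to $Dz$, there is a state $\rho_0$ on $D$ such that $D^{\rho_0}z$ is diffuse. Choose unitaries $u_n$ of $D^{\rho_0}z$ tending weakly to $0$. Let $\cE_D\colon M\to D$ be an expectation, let $\cE\colon M\to P_\psi$ be the $\psi$-preserving one, and put $\rho=\rho_0\circ\cE_D\circ\cE$. Since $\sigma^\rho$ extends $\sigma^{\rho_0}$, the algebra $L_\rho(\bR)$ commutes with $z$ and with every $u_n$. Since $\cE$ preserves both $\rho$ and $\psi$, (C1) gives $L_\rho(\bR)\subseteq\core_\psi(P_\psi)=\Pi_\psi$.

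By hypothesis, the first coordinate maps the Banach space
\[
\Big\{(a,y_1,\dots,y_k)\in D\oplus\Pi_\psi^{\oplus k}: ax=\sum_jx_jy_j\Big\}
\]
onto $D$. The open mapping theorem therefore gives $y_{j,n}\in\Pi_\psi$ with
\[
u_nx=\sum_jx_jy_{j,n},\qquad\sup_{j,n}\|y_{j,n}\|<\infty.
\]

Let $T$ be the projection of $L^2(\core(M))$ onto $L^2(\core(M))\ominus L^2(\Pi_\psi)$. It is $\Pi_\psi$-bimodular, and its range is coarse by Proposition~\ref{prop:Pinsker}(b). Fix a finite trace projection $p\in L_\rho(\bR)$, and put $\xi=T(pzx)$ and $\xi_j=T(px_j)$. As $p$ commutes with $z$ and $u_n$, we have $z\xi=\xi$ and $u_n\xi=T(pu_nx)=\sum_j\xi_jy_{j,n}$. By \eqref{eqn:mixing},
\[
\|\xi\|^2=\|u_n\xi\|^2=\sum_{j=1}^k\ip{u_n\xi,\xi_jy_{j,n}}\longrightarrow0.
\]
Thus $\xi=0$, which means that $pzx\in\Pi_\psi$. Now let $p$ increase to $1$.
\end{proof}

\begin{thm}\label{thm:absorb}
Let $Q\leq M$ be diffuse, amenable and $\sigma^\psi$-invariant. Then $Q\leq P_\psi$. For every $\sigma^\psi$-invariant $R$ with $Q\leq R\leq P_\psi$, we have:
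\begin{enumerate}[(a)]
\item $q^1\cN_M(R)\cup\cN^{wq}_M(R)\subseteq P_\psi$;
\item $\Ldyn(R\leq M,\psi)\subseteq L^2(P_\psi,\psi)$, and hence $\Ldyn(R\leq M,\psi)\cap M\subseteq P_\psi$.
\end{enumerate}
\end{thm}

\begin{proof}
The algebra $\core_\psi(Q)$ contains $L_\psi(\bR)$ and is amenable. It is therefore entropy free by (H1), and lies in $\Pi_\psi$. So $Q\leq P_\psi$.

\textbf{(a):} If $xR\subseteq\sum_jRx_j$, then $Qx^*\subseteq\sum_jx_j^*\Pi_\psi$. Lemma~\ref{lem:absorb} with $D=Q$ and $z=1$ gives $x^*\in P_\psi$. If $u\in M$ is a unitary and $D\leq uRu^*\cap R$ is diffuse and with expectation in $M$, then $Du\subseteq uR\subseteq u\Pi_\psi$. The same lemma gives $u\in P_\psi$.

\textbf{(b):} We have $\core_\psi(R)\leq\Pi_\psi$, and $\Pi_\psi=\core_\psi(P_\psi)$ is coarse in $\core(M)$. By \eqref{eqn:anticoarse} and \eqref{eqn:L2core},
\[
\Lac(\core_\psi(R)\leq\core(M))\subseteq L^2(\Pi_\psi)=L^2(\bR)\otimes L^2(P_\psi,\psi).
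\]
This gives the first inclusion. For the second, an element of $M\cap L^2(P_\psi,\psi)$ is fixed by the $\psi$-preserving expectation onto $P_\psi$.
\end{proof}

\section{Coming down from the ultrapower}\label{sec:ultra}

We now apply Section~\ref{sec:absorb} to $M^\omega$, so that $\Pi_\psi\leq\core(M^\omega)$ and $P_\psi\leq M^\omega$. This is the only step that uses the hypothesis on $M$.

\begin{thm}\label{thm:ultra}
Let $M$ be $\sigma$-finite, and assume that every Pinsker algebra in $\core(M)$ is amenable. For any state $\psi$ on $M^\omega$, every $N\leq P_\psi\cap M$ with expectation in $M$ is amenable.
\end{thm}

\begin{proof}
Let $z$ be the central projection of $N$ such that $Nz$ is diffuse and $N(1-z)$ is a direct sum of type $\mathrm{I}$ factors. The second summand is amenable, so we may assume $z\neq0$ and need only treat $Nz$. Choose a state $\varphi$ on $M$ for which $N$ is $\sigma^\varphi$-invariant. Then $z$ is central in $\core_\varphi(N)$, and $B:=\core_\varphi(N)z$ is a copy of the core of $Nz$.

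View $\core(M)$ inside $\core(M^\omega)$ as in (C4). The algebra $N$ is with expectation in $M^\omega$, and $N\lambda_\varphi(t)=\lambda_\varphi(t)N$. Lemma~\ref{lem:absorb} gives $z\lambda_\varphi(t)\in\Pi_\psi$ for all $t$, and hence $B\subseteq\Pi_\psi$.

Let $A$ be the diffuse abelian algebra generated by $L_\varphi(\bR)$ and $z$, and let $e\in Az$ be a nonzero finite trace projection. By (H1), (C4) and the fact that $\Pi_\psi$ is entropy free,
\[
h\big(eBe:e\,\core(M)\,e\big)=h\big(eBe:(e\,\core(M)\,e)^\omega\big)\leq h\big(e\Pi_\psi e:e\,\core(M^\omega)\,e\big)\leq0.
\]
The Pinsker algebra $\Pi=\Pi(A\leq\core(M))$ is amenable by hypothesis. By Proposition~\ref{prop:Pinsker}(a), $e\Pi e$ is the Pinsker algebra of $Ae$ in $e\,\core(M)\,e$. Since $Ae\leq eBe$, (H2) gives $eBe\subseteq e\Pi e$. Letting $e$ increase to $z$, we obtain $B\leq z\Pi z$. This inclusion is with expectation because $\tau|_B$ is semifinite. So $B$ is amenable, and therefore so is $Nz$.
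\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:absorb} applied to $M^\omega$, we have $Q\leq P_\psi$, and $\cW(R)\subseteq P_\psi$ for every $\sigma^\psi$-invariant $R$ between $Q$ and $P_\psi$. Hence $W^*(X,Q)\leq P_\psi$ in (i). In (ii), induction shows that each $Q_\alpha$ is $\sigma^\psi$-invariant and lies between $Q$ and $P_\psi$. In both cases $N\leq P_\psi\cap M$, so $N$ is amenable by Theorem~\ref{thm:ultra}.

It remains to prove the two additional claims in (i). Suppose that $Q\leq M$. Restricting the expectation $M^\omega\to Q$ to $M$, we find a state $\varphi$ on $M$ for which $Q$ is $\sigma^\varphi$-invariant. Each of the six listed sets $X$ is contained in $\cW(Q)$. Each is also $\sigma^{\varphi^\omega}$-invariant, because $Q$ and $M$ are. Thus $W^*(X,Q)\cap M$ is $\sigma^\varphi$-invariant, hence with expectation in $M$, and we may take it as $N$.
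\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A subalgebra $Q\leq M^\omega$ with expectation is $\sigma^\psi$-invariant for some state $\psi$. Apply Theorem~\ref{thm:B}(i) with $X=\cN_{M^\omega}(Q)\subseteq q^1\cN_{M^\omega}(Q)$.
\end{proof}

We end by recovering three complements from \cite{HJKN}. They were not needed above.

\begin{remark}
Theorem~\ref{thm:absorb}(b) controls all vectors in the dynamical anticoarse space. So in the definition of $\cW(R)$, the first set may be enlarged to the smallest $\sigma^\psi$-invariant subalgebra whose $L^2$-space contains $\Ldyn(R\leq M^\omega,\psi)$.
\end{remark}

\begin{remark}
An algebra $M$ as in Theorem~\ref{thm:A} has the Peterson--Thom property: each diffuse amenable $Q\leq M$ with expectation lies in a largest amenable subalgebra with expectation. Indeed, choose a state $\psi$ on $M$ for which $Q$ is $\sigma^\psi$-invariant. Then $Q\leq P_\psi$, and $P_\psi$ is amenable because its core $\Pi_\psi$ is. Given an amenable $Q_1\supseteq Q$ with expectation, compose the expectations to get a state $\rho$ whose modular group preserves both $Q$ and $Q_1$. Lemma~\ref{lem:absorb} with $D=Q$ gives $\lambda_\psi(t)\in\Pi_\rho$ for all $t$. Hence $\Pi_\rho\subseteq\Pi_\psi$ by Proposition~\ref{prop:Pinsker}, and $Q_1\leq P_\rho\leq P_\psi$.
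\end{remark}

\begin{remark}
The same method gives the inclusion $q^1\cN_M(Q)\subseteq\Ldyn(Q\leq M,\psi)$ of \cite[Theorem 3.15]{HJKN}, for any diffuse $\sigma^\psi$-invariant $Q\leq M$. Put $\cH=\Lac(\core_\psi(Q)\leq\core(M))$ and let $x\in q^1\cN_M(Q)$. Run the proof of Lemma~\ref{lem:absorb} for $x^*$ and $z=1$, with $Q$ in place of both $D$ and $P_\psi$, and with $T$ any bounded bimodular map into a coarse $\core_\psi(Q)$-bimodule. It gives $px^*\in\cH$ for finite trace projections $p\in\core_\psi(Q)$ increasing to $1$. Now $\cH$ is a closed $\core_\psi(Q)$-bimodule, and it is stable under adjoints by the left-right symmetry of its definition. So $xq_n=\lim_p xpq_n\in\cH$ for the finite trace projections $q_n=1_{[1/n,n]}(D_\psi)$. Hence $f\otimes x=\lim_n\lambda_\psi(f)(xq_n)(D_\psi^{1/2}q_n)\in\cH$ for all $f\in C_c(\bR)$, and by density for all $f\in L^2(\bR)$.
\end{remark}

\end{document}
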